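\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ (Step #1).}

\title{On the Singular Cucker--Smale Model on Digraphs:\\
Sharp Collision-Avoidance and Flocking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the directed networks on which a strongly singular communication weight prevents collisions in the Cucker--Smale (C-S) model. For $\psi(r)=r^{-\alpha}$ with $\alpha\ge1$, in every dimension and for arbitrary positive coupling constants, all non-collisional data generate global solutions if and only if each weakly connected induced subgraph has at most one source. This answers a question of Jung, Kang, Lim and Shin, who found the criterion on the line and treated three classes of graphs in higher dimensions. On the connected networks with this property we then prove unconditional flocking for $\alpha=1$, with a time-uniform separation of interacting agents. Finally, we consider a larger class of networks, which contains all hierarchical ones. There almost every solution is collision-free in dimension $d\ge2$, and, given a spanning tree of any depth, the weight $(1+r^2)^{-\beta}$ produces unconditional flocking for all $\beta\le1/2$.
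\end{abstract}

\section{Introduction}\label{sec:1}

Birds in a flock, fish in a school and vehicles in a formation adjust their velocities to those of the neighbors they can sense. Sensing is often one-sided: a follower watches a leader that does not watch it back. It is therefore natural to pose alignment models on a directed graph, and to ask which graphs keep the group safe from collisions. In this paper we answer this question for the Cucker--Smale (C-S) model. Let $G$ be a digraph on $\V=\{1,\dots,N\}$ without loops. We write $j\to i$ if agent $j$ influences agent $i$, and set $\N_i=\{j: j\to i\}$. The system reads
\begin{equation}\label{CS}
\left\{
\begin{aligned}
\dot x_i&=v_i,\\
\dot v_i&=\sum_{j\in\N_i}a_{ij}\,\psi(|x_j-x_i|)\,(v_j-v_i),\qquad i\in\V,
\end{aligned}\right.
\end{equation}
where $(x_i,v_i)\in\R^{2d}$ is the state of agent $i$. The coupling constants satisfy $a_{ij}>0$ for $j\in\N_i$, we put $a_{ij}=0$ otherwise, and no symmetry is assumed. The communication weight $\psi:(0,\infty)\to(0,\infty)$ is locally Lipschitz and non-increasing. Our main example is $\psi(r)=r^{-\alpha}$, for which a solution breaks down exactly when two interacting agents collide.

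The model was introduced in \cite{CS07} with all-to-all coupling and the bounded weight $(1+r^2)^{-\beta}$. In that setting every solution flocks when $\beta\le1/2$, and Ha and Liu \cite{HL09} gave a short proof by a Lyapunov functional, the sum of the velocity spread and a primitive of $\psi$ evaluated at the position spread. For all-to-all coupling with $\psi(r)=r^{-\alpha}$, collisions may occur when $\alpha<1$ \cite{Pes14}. Carrillo, Choi, Mucha and Peszek \cite{CCMP17} excluded them for $\alpha\ge1$ by restricting the dissipation estimate to the group of colliding agents. This method has been carried over to nonlinear velocity couplings \cite{Mar18}, to more general weights \cite{DS21} and to multiplicative noise \cite{HZ20}. We refer to \cite{MMPZ19} for a survey.

On digraphs, most results concern bounded weights. Hierarchical leadership was studied in \cite{She07,CD09}, and its critical exponent is again $1/2$. Rooted leadership was introduced in \cite{LX10}. For a general digraph with a spanning tree of depth $h$, Dong and Qiu \cite{DQ17} proved unconditional flocking for $\beta<1/(2h)$. Related depth-dependent conditions appear in \cite{DHK19,CCP26}, several special structures are treated in \cite{Cot22}, and the sharp exponent under rooted leadership is listed as an open problem in \cite{CHL17}. On the line, \eqref{CS} can be integrated once, and then the depth plays no role \cite{HLZ20}.

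Singular weights on general digraphs were taken up recently by Jung, Kang, Lim and Shin \cite{JKLS26}, who asked which network structures ensure global existence when $\alpha\ge1$. For $d=1$ they gave the complete answer: this happens if and only if
\begin{equation}\label{one-source}
\text{every weakly connected induced subgraph of $G$ has at most one source.}
\end{equation}
For $d\ge2$ they proved global existence for undirected graphs, for out-arborescences, and for digraphs all of whose weakly connected induced subgraphs are scrambling. For the last class they also obtained unconditional flocking when $\alpha=1$. These classes leave out, for instance, the directed ring of four agents. We are thus led to the following questions.
\begin{itemize}
\item In dimension $d\ge2$, for which digraphs are all solutions collision-free?
\item On a digraph that allows collisions, which groups of agents can collide, and are such collisions exceptional?
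\item Can flocking be obtained with the all-to-all exponents, regardless of the depth of the graph?
\end{itemize}

Our main result settles the first question: \emph{for $\alpha\ge1$, condition \eqref{one-source} is necessary and sufficient in every dimension} (Theorem \ref{thm:main}). The necessity is due to \cite{JKLS26}, and the sufficiency is our contribution. The minimal subgraphs violating \eqref{one-source} are paths of a special form, which we call forks. For the second question, we show that on an arbitrary digraph every colliding group contains a fork (Proposition \ref{prop:cluster}). If no fork feeds back to one of its own ends, then almost every solution is collision-free for $d\ge2$ (Theorem \ref{thm:generic}). For the third question, we prove flocking with the all-to-all exponents on connected fork-free digraphs (Theorem \ref{thm:flock}). For bounded weights we extend this to all digraphs that have a spanning tree and no feedback fork (Theorem \ref{thm:flock2}).

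The difficulty is that the interaction rates are unbounded and not reciprocal. The usual consensus estimates on digraphs deteriorate with the ratio of the largest rate to the smallest, and near a collision this ratio is not controlled. The loss is real, since a fast interaction can shield an agent from a slow one (Remark \ref{rem:trap}). Unbounded rates can be handled under the cut-balance condition of \cite{HT13}, but one-way interactions need not satisfy it. We prove that under \eqref{one-source} no harmful shielding occurs: a connected group of size $X$ aligns at a rate of order at least $\psi(X)$, however close some of its members are (Theorem \ref{thm:contraction}). The proof is an induction on the number of agents, in which strongly coupled agents are merged into blocks, in the spirit of two-time-scale Markov chains \cite{YZ98}. With this estimate, the argument of \cite{HL09} can be applied to a colliding group as in \cite{CCMP17,HZ20}.

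Section \ref{sec:2} collects definitions and elementary facts. Section \ref{sec:3} proves the contraction estimate. Collisions are treated in Section \ref{sec:4} and flocking in Section \ref{sec:5}. Section \ref{sec:6} lists what is left undecided, and Appendix \ref{app} constructs colliding solutions.

The letters $c$ and $C$ denote positive constants that may change between formulas. For a real vector $y$ we put $\osc y=\max_iy_i-\min_iy_i$. Inequalities between vectors are understood componentwise, $\ind_A$ is the indicator vector of a set $A$, and $\ind$ is the vector of ones.

\section{Preliminaries}\label{sec:2}

This section fixes the graph terminology and the class of weights, and recalls the basic properties of \eqref{CS}.

\subsection{Networks and forks}

Two agents are \emph{linked} if at least one influences the other, and the unordered pair is then a \emph{link}. Two disjoint sets are linked if some link joins them. A \emph{chain} is a sequence of distinct agents in which consecutive ones are linked. A nonempty set $S$ is \emph{connected} if any two of its agents are joined by a chain in $S$, that is, if the induced subgraph $G[S]$ is weakly connected. An agent $s\in S$ is a \emph{source of $S$} if $\N_s\cap S=\emptyset$. A digraph has a \emph{spanning tree} if some vertex reaches all others by directed paths.

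\begin{definition}[Fork]\label{def:fork}
A \emph{fork} is an induced subgraph of the form
\[
p_0\to p_1\leftrightarrow p_2\leftrightarrow\cdots\leftrightarrow p_{m-1}\leftarrow p_m,\qquad m\ge2.
\]
Thus there are no arrows among $p_0,\dots,p_m$ except those shown, and for $m=2$ the fork is $p_0\to p_1\leftarrow p_2$. The vertices $p_0,p_m$ are its \emph{ends} and the others form its \emph{interior}. It is a \emph{feedback fork} if one of its ends belongs to the strongly connected component of $G$ that contains the interior.
\end{definition}

\begin{lemma}\label{lem:graph}
The following are equivalent: {\rm(a)} $G$ is fork-free; {\rm(b)} every connected set has at most one source; {\rm(c)} $G[S]$ has a spanning tree for every connected set $S$.
\end{lemma}

\begin{proof}
A fork is a connected set with two sources, and a set with two sources has no spanning tree. Hence (c) implies (b), and (b) implies (a).

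Suppose that (b) fails, and let $S$ be a smallest connected set with two sources. By minimality, $S$ consists of a shortest chain $p_0,\dots,p_m$ between them, so only consecutive agents are linked. Two sources are not linked, so $m\ge2$, and the end links are $p_0\to p_1$ and $p_m\to p_{m-1}$. Let $1\le k\le m-2$. If $p_{k+1}\not\to p_k$, then $\{p_k,\dots,p_m\}$ has two sources. If $p_k\not\to p_{k+1}$, then $\{p_0,\dots,p_{k+1}\}$ has two sources. Both contradict minimality, so $S$ is a fork and (a) fails.

Suppose that (c) fails for $S$. Then $G[S]$ has two strongly connected components that receive no arrows from the rest of $S$. A shortest chain in $S$ between these components meets each of them only at one end. Its two ends are sources of the chain, so (b) fails.
\end{proof}

\begin{remark}\label{rem:examples}
(i). Condition (b) is \eqref{one-source}. Forks are known in the theory of chain graph models as minimal complexes \cite{Fry90}.

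(ii). Besides the three classes of \cite{JKLS26}, the fork-free digraphs include any undirected graph with an added leader influencing some of its agents. They also include all digraphs in which the members of each $\N_i$ are pairwise linked (cf.\ \cite{BHP93}), such as rings in which every agent follows its $k$ predecessors.

(iii). Acyclic digraphs, and hence all networks with hierarchical leadership, have no feedback fork, although they usually contain forks.
\end{remark}

\subsection{Weights, solutions and flocking}

Put $\phi=1/\psi$ and $\phi(0)=\lim_{r\downarrow0}\phi(r)$. This function is non-decreasing. We use the following assumptions.
\begin{itemize}
\item[(A)] $\phi$ is Lipschitz on bounded subsets of $[0,\infty)$, and there is $C_\phi\ge1$ such that $\phi(2r)\le C_\phi\phi(r)$ for all $r\ge0$.
\item[(A$_\infty$)] (A) holds, and $\phi$ is Lipschitz on the whole of $[0,\infty)$.
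\end{itemize}
The weight is \emph{singular} if $\phi(0)=0$ and \emph{regular} otherwise. A singular weight satisfying (A) obeys $\psi(r)\ge c/r$ near zero, so $\int_0^1\psi=\infty$. Likewise (A$_\infty$) gives $\int_1^\infty\psi=\infty$. The weight $r^{-\alpha}$ satisfies (A) for $\alpha\ge1$. Assumption (A$_\infty$) holds for $1/r$, for $r^{-\alpha}+r^{-\gamma}$ with $0\le\gamma\le1\le\alpha$, and for $(1+r^2)^{-\beta}$ with $0\le\beta\le1/2$.

A state is \emph{non-collisional} if $x_i\ne x_j$ for every link $\{i,j\}$. As in \cite{JKLS26}, unlinked agents are allowed to meet, since this causes no singularity. For a singular weight, the right-hand side of \eqref{CS} is locally Lipschitz on the open set of non-collisional states. A \emph{solution} then means the unique maximal solution in this set, defined on an interval $[0,T^*)$. For a regular weight satisfying (A), all states are allowed. For a connected set $S$ with at least two agents, we define
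\[
X_S=\max_{\text{links }\{i,j\}\subset S}|x_i-x_j|,\qquad V_S=\max_{i,j\in S}|v_i-v_j|.
\]
We write $X$ and $V$ for the same maxima taken over all of $\V$.

\begin{definition}[Flocking]
A global solution \emph{flocks exponentially} if $\sup_{t\ge0}\max_{i,j}|x_i(t)-x_j(t)|<\infty$ and $V(t)\le Ce^{-ct}$, where $C$ and $c$ may depend on the solution.
\end{definition}

\subsection{A priori results}

Given continuous rates $w_{ij}(t)>0$ for $j\in\N_i$, we set
\[
(L(t)y)_i=\sum_{j\in\N_i}w_{ij}(t)(y_j-y_i),
\]
and let $U(t,s)$, $t\ge s$, be the propagator of $\dot y=L(t)y$. The matrix $L$ has nonnegative off-diagonal entries and zero row sums, so $U(t,s)$ is a stochastic matrix. The solution of $\dot y=Ly+g$ is
\begin{equation}\label{duhamel}
y(t)=U(t,s)y(s)+\int_s^tU(t,r)g(r)\,dr.
\end{equation}

\begin{lemma}\label{lem:apriori}
The velocities of a solution of \eqref{CS} stay in the convex hull of their initial values, and in particular $V(t)\le V(0)$. If $\psi$ is singular and $T^*<\infty$, then the limits $x_i(T^*)=\lim_{t\uparrow T^*}x_i(t)$ exist, and $x_i(T^*)=x_j(T^*)$ for some link $\{i,j\}$. If $\psi$ is regular and satisfies {\rm(A)}, then $T^*=\infty$.
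\end{lemma}

\begin{proof}
With $w_{ij}=a_{ij}\psi(|x_j-x_i|)$ we have $v(t)=U(t,0)v(0)$, which gives the first statement. Thus the positions are Lipschitz in time. If $T^*<\infty$ and either the weight is regular or no link length tends to zero, then the solution stays in a compact subset of its phase space. This contradicts maximality.
\end{proof}

\section{Contraction for unbounded interaction rates}\label{sec:3}

In this section $H$ is a connected digraph with at least two vertices, and $\V$, $\N_i$, links and sources refer to $H$. We study the linear equation $\dot y=L(t)y$, keeping only three features of the C-S rates.

\begin{definition}[Admissible rates]\label{def:adm}
Let $K\ge1$. Continuous rates $w_{ij}$ on a time interval are \emph{$K$-admissible} if there are positive functions $\rho_e$, one for each link $e$, such that
\begin{itemize}
\item[(R1)] $K^{-1}\le w_{ij}\,\rho_{\{i,j\}}\le K$ whenever $j\in\N_i$;
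\item[(R2)] each $\rho_e$ is $K$-Lipschitz in time;
\item[(R3)] $\rho_{\{i,j\}}\le K\max_{k}\rho_{\{p_k,p_{k+1}\}}$ for every link $\{i,j\}$ and every chain $i=p_0,\dots,p_m=j$.
\end{itemize}
We write $\bar\rho=\max_e\rho_e$.
\end{definition}

Here $\rho_e$ is the response time of the link $e$, and it has no prescribed lower bound. The restriction of $K$-admissible rates to a connected subset is again $K$-admissible.

\begin{definition}[Saturated set]\label{def:sat}
A set $A\subset\V$ is \emph{saturated in $H$} if $A\ne\emptyset$ and $A$ contains every source of every connected set that meets $A$.
\end{definition}

\begin{theorem}[Uniform contraction]\label{thm:contraction}
Let $H$ be connected and fork-free, and let $K\ge1$. There is $\delta=\delta(H,K)\in(0,1/2]$ with the following property. If the rates are $K$-admissible on $[t_0,t_0+h]$, where $h=\bar\rho(t_0)/(2K)$, then
\begin{align}
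\osc\big(U(t_0+h,t_0)y\big)&\le(1-\delta)\osc y&&\text{for all }y\in\R^{\V},\label{contr}\\
\int_{t_0}^{t_0+h}U(t_0+h,r)\ind_A\,dr&\ge\delta h\,\ind&&\text{for all saturated }A.\label{occup}
\end{align}
\end{theorem}

\begin{remark}\label{rem:trap}
(i). Only \eqref{contr} is used in later sections. Estimate \eqref{occup} says that a force applied on a saturated set moves the whole group, and it is needed to close the induction.

(ii). A spanning tree is not enough for \eqref{contr}. Take the arrows $0\to1$ and $1\to3\to2\to1$, with $w_{12}=1/\e$ and the other three rates equal to $1$. These rates are $1$-admissible for $0<\e\le1$. Start from $y_0=0$ and $y_1=y_2=y_3=1$. Then $\frac{d}{dt}(\e y_1+y_2+y_3)=-\e y_1$, so $\osc y(t)\ge1-\e t$. In the fork $0\to1\leftarrow2$, agent $2$ shields agent $1$ from the leader.
\end{remark}

The induction uses the theorem in an iterated form, which we record first.

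\begin{lemma}\label{lem:iterate}
Suppose that the conclusion of Theorem \ref{thm:contraction} holds for $H$ and $K$. If the rates are $K$-admissible on $[s,t]$ and $\bar\rho\le\eta$ there, then for all $y$ and all saturated $A$,
\begin{align}
\osc\big(U(t,s)y\big)&\le2e^{-\delta(t-s)/\eta}\osc y,\label{contr2}\\
\int_s^tU(t,r)\ind_A\,dr&\ge\delta\,(t-s-\eta)\,\ind.\label{occup2}
\end{align}
\end{lemma}

\begin{proof}
Put $t_0=s$ and $t_{k+1}=t_k+\bar\rho(t_k)/(2K)$ as long as $t_k\le t$. Since $\bar\rho$ is bounded below on $[s,t]$, there is a last index $m$ with $t_m\le t$. All steps are shorter than $\eta$, so $t-t_m\le\eta$ and $m\ge(t-s)/\eta-1$. Applying \eqref{contr} $m$ times gives \eqref{contr2}, because $(1-\delta)^{-1}\le2$. By \eqref{occup} and the stochasticity of $U(t,t_{k+1})$, each interval $[t_k,t_{k+1}]$ with $k<m$ contributes at least $\delta(t_{k+1}-t_k)\ind$ to the integral in \eqref{occup2}.
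\end{proof}

For a digraph with one vertex we have $U\equiv1$, and \eqref{contr2} and \eqref{occup2} hold trivially for every $\eta>0$ and $\delta\in(0,1/2]$.

\begin{proof}[Proof of Theorem \ref{thm:contraction}]
We argue by induction on the number of vertices. Induced subgraphs of $H$ are fork-free. We may therefore assume that \eqref{contr2} and \eqref{occup2} hold, with a common constant $\delta'$, for $H[B]$ whenever $B$ is a connected proper subset of $\V$.

Replacing $w(t)$ by $hw(t_0+ht)$ and $\rho(t)$ by $\rho(t_0+ht)/h$ preserves $K$-admissibility. Hence it suffices to treat the interval $[0,1]$ with $\bar\rho(0)=2K$. Suppose that the theorem fails. Then there are $K$-admissible rates $w^n$ on $[0,1]$, with $\bar\rho^n(0)=2K$, for which \eqref{contr} or \eqref{occup} fails with $\delta=1/n$. Along a subsequence, either \eqref{contr} always fails, or \eqref{occup} always fails for one fixed saturated set. We pass to further subsequences without relabeling.

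\step1 We first separate the fast links from the slow ones. By (R2), $K\le\bar\rho^n\le3K$ on $[0,1]$, and we may assume that each $\rho^n_e$ converges uniformly to a continuous function $\rho_e\ge0$. Choose a time in $(0,1)$ at which the set $E_0(t)=\{e:\rho_e(t)=0\}$ has the smallest cardinality. At nearby times this set can only shrink, so it stays the same. Thus $E_0(t)$ equals a fixed set $E_0$ on a compact interval $J$ of positive length. Below, to \emph{shrink} $J$ means to replace it by a compact subinterval of positive length.

Call the connected components of the undirected graph $(\V,E_0)$ \emph{blocks}. By (R3), every link inside a block belongs to $E_0$. Since $\max_e\rho_e\ge K$, some link is not in $E_0$, so every block is a connected \emph{proper} subset of $\V$. There are numbers $\eta_n\downarrow0$ such that, on $J$ and for large $n$,
\begin{equation}\label{scales}
\rho^n_e\le\eta_n\ \text{ for links inside a block},\qquad
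\frac1{3K^2}\le w^n_{ij}\le C\ \text{ for arrows between blocks}.
\end{equation}
For a block $B$, let $U^n_B$ be the propagator of the rates $w^n$ restricted to $H[B]$. On $J$ it satisfies \eqref{contr2} and \eqref{occup2} with $\delta'$ and $\eta_n$.

\step2 We next describe nonnegative solutions whose minimum remains small. Let $A\subset\V$ be any set, possibly empty, and suppose that $u^n:[0,1]\to[0,1]^{\V}$ satisfies
\begin{equation}\label{un}
\dot u^n=L^nu^n+\ind_A,\qquad \min_iu^n_i(1)\to0.
\end{equation}
We claim that, after shrinking $J$ and taking a subsequence, there is a nonempty union $Z$ of blocks with the following properties.
\begin{itemize}
\item[(Z1)] For $i\in Z$, $u^n_i\to0$ uniformly on $J$.
\item[(Z2)] For each block $B\subset Z$, the set $B^+=\{i\in B: i\in A\text{ or }\N_i\not\subset Z\}$ contains no set that is saturated in $H[B]$.
\end{itemize}
To see this, let $u^n_B$ be the restriction of $u^n$ to a block $B$. For $s\le t$ in $J$, \eqref{duhamel} gives
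\begin{equation}\label{block}
u^n_B(t)=U^n_B(t,s)u^n_B(s)+\int_s^tU^n_B(t,r)g^n(r)\,dr,\qquad
g^n_i=\ind_A(i)+\sum_{j\in\N_i\setminus B}w^n_{ij}(u^n_j-u^n_i).
\end{equation}
By \eqref{scales}, $|g^n_i|\le C$. Hence \eqref{contr2} yields
\[
\osc u^n_B(t)\le2e^{-\delta'(t-\min J)/\eta_n}+C\eta_n.
\]
After shrinking $J$, we have $\osc u^n_B\to0$ uniformly on $J$ for all blocks. As $U^n_B$ is stochastic, \eqref{block} now gives
\[
|u^n_i(t)-u^n_i(s)|\le C|t-s|+o(1)\qquad\text{uniformly in }s,t\in J.
\]
By the diagonal argument of the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $J$ to a continuous function $u\ge0$, whose components agree within each block. By \eqref{duhamel}, $\min_iu^n_i$ is non-decreasing in time, so $\min_iu_i=0$ on $J$. Arguing as for $E_0$, we shrink $J$ so that $Z=\{i:u_i(t)=0\}$ does not depend on $t\in J$. This is a nonempty union of blocks satisfying (Z1), and $u_j\ge c$ on $J$ for $j\notin Z$.

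Let $B\subset Z$ be a block and $i\in B$. In the sum defining $g^n_i$, the terms with $j\in Z$ tend to zero uniformly on $J$. By \eqref{scales}, each term with $j\notin Z$ is at least $c$ for large $n$. Thus $g^n\ge c\ind_{B^+}-o(1)\ind$. If $B^+$ contained a set saturated in $H[B]$, then \eqref{block} and \eqref{occup2} would give
\[
u^n_B(\max J)\ge\big(c\,\delta'(|J|-\eta_n)-o(1)\big)\ind,
\]
contrary to (Z1). This proves (Z2).

\step3 We turn (Z2) into a way of producing sources.
\begin{itemize}
\item[(Z3)] Let $B\subset Z$ be a block, and let $W\subset\V\setminus Z$ be linked to $B$. Then there are a connected set $T\subset B$ linked to $W$ and an agent $s\in T$ such that $\N_s\cap(T\cup W)=\emptyset$.
\end{itemize}
Indeed, $A'=\{i\in B:\N_i\cap W\ne\emptyset\}$ is contained in $B^+$, so it is not saturated in $H[B]$. If $A'$ is empty, take any $s\in B$ linked to $W$ and put $T=\{s\}$. Otherwise, by Definition \ref{def:sat}, some connected set $T\subset B$ meets $A'$ and has a source $s\notin A'$. In both cases $T$ and $s$ have the required properties.

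\step4 Suppose that \eqref{occup} fails along the sequence for a saturated set $A$. Then $u^n(t)=\int_0^tU^n(t,r)\ind_A\,dr$ satisfies \eqref{un}, and Step 2 provides a set $Z$. If a block $B\subset Z$ met $A$, then $A\cap B$ would be saturated in $H[B]$ and contained in $B^+$, which (Z2) forbids. So $A\cap Z=\emptyset$.

Let $W$ be a connected component of $\V\setminus Z$ that meets $A$. Since $H$ is connected, $W$ is linked to some block $B\subset Z$. Take $T$ and $s$ from (Z3). The set $T\cup W$ is connected, meets $A$, and has the source $s\notin A$. This contradicts the saturation of $A$.

\step5 Suppose finally that \eqref{contr} fails along the sequence. Then there are solutions of $\dot y^n=L^ny^n$ with values in $[0,1]^{\V}$ and $\osc y^n(1)\to1$. Apply Step 2 with $A=\emptyset$, first to $y^n$ and then to $\ind-y^n$. We obtain nonempty unions of blocks $Z_0$ and $Z_1$, each satisfying (Z3). They are disjoint by (Z1).

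Take a shortest chain from $Z_0$ to $Z_1$. Let $B_0\subset Z_0$ and $B_1\subset Z_1$ be the blocks containing its ends, and let $P$ be the set of its remaining vertices. Then $P$ is disjoint from $Z_0\cup Z_1$. Property (Z3) for $Z_0$, with $B=B_0$ and $W=P\cup B_1$, gives a connected set $T_0\subset B_0$ linked to $P\cup B_1$, and an agent $s_0\in T_0$ with
\[
\N_{s_0}\cap(T_0\cup P\cup B_1)=\emptyset.
\]
The set $T_0\cup P$ is connected and linked to $B_1$. This is clear if $P$ is empty. If $P$ is not empty, then $Z_0$ and $Z_1$ are not linked, so $T_0$ is linked to the chain $P$, which is linked to $B_1$. Now (Z3) for $Z_1$, with $B=B_1$ and $W=T_0\cup P$, gives a connected set $T_1\subset B_1$ linked to $T_0\cup P$, and an agent $s_1\in T_1$ with
\[
\N_{s_1}\cap(T_0\cup P\cup T_1)=\emptyset.
\]
The connected set $T_0\cup P\cup T_1$ has the two distinct sources $s_0$ and $s_1$. By Lemma \ref{lem:graph}, $H$ contains a fork, and this contradiction completes the proof.
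\end{proof}

We now derive an integrated version of the Lyapunov estimate of \cite{HL09}, allowing for external forces. In the next statement, $X$ and $V$ are the largest link length and the velocity diameter in $H$.

\begin{proposition}\label{prop:lyap}
Let $\psi$ satisfy {\rm(A)}, let $H$ be connected and fork-free, and let $0<T\le\infty$. Suppose that on $[0,T)$
\[
\dot x_i=v_i,\qquad \dot v_i=\sum_{j\in\N_i}w_{ij}(v_j-v_i)+f_i,
\]
where the $f_i$ are continuous and the rates are $K$-admissible with $\rho_{\{i,j\}}=\phi(|x_i-x_j|)$. Put $F=\max_{i,j}|f_i-f_j|$ and $\delta=\delta(H,K)$. Then, for $t<T$,
\begin{equation}\label{lyap}
\left|\int_{X(0)}^{X(t)}\psi(r)\,dr\right|\le\int_0^T\psi(X)V\,ds\le\frac2\delta\left(V(0)+\int_0^TF\,ds\right).
\end{equation}
If moreover $X\le R$ on $[0,T)$, then
\begin{equation}\label{decay}
V(t)\le2e^{-\delta t/\phi(R)}V(0)+2\int_0^te^{-\delta(t-s)/\phi(R)}F(s)\,ds.
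\end{equation}
\end{proposition}

\begin{proof}
The first inequality in \eqref{lyap} holds because $|\dot X|\le V$ almost everywhere. Note that $\bar\rho=\phi(X)$. Also, $V$ is the maximum of $\osc\big((v_i\cdot\omega)_i\big)$ over unit vectors $\omega\in\R^d$, so bounds on oscillations apply to $V$. In particular, \eqref{decay} follows from \eqref{duhamel} and \eqref{contr2}.

Put $t_0=0$ and $t_{k+1}=t_k+\bar\rho(t_k)/(2K)$ as long as $t_k<T$. These times cannot accumulate inside $[0,T)$, so the intervals $I_k=[t_k,t_{k+1})\cap[0,T)$ cover $[0,T)$. Let $V_k=V(t_k)$ and $F_k=\int_{I_k}F$. On $I_k$ we have $\bar\rho\ge\bar\rho(t_k)/2$ by (R2), and $V\le V_k+F_k$ by \eqref{duhamel}. Therefore
\[
\int_{I_k}\psi(X)V\,ds\le\frac{V_k+F_k}{K}\le V_k+F_k.
\]
If $t_{k+1}<T$, then \eqref{duhamel} and \eqref{contr} give $V_{k+1}\le(1-\delta)V_k+F_k$. Hence $\sum_kV_k\le\delta^{-1}(V_0+\sum_kF_k)$, and summation over $k$ proves \eqref{lyap}.
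\end{proof}

\section{Collision-avoidance on digraphs}\label{sec:4}

We return to \eqref{CS} and first check that its rates are admissible. Let $K_0$ be the largest of the numbers $C_\phi^N$, $a_{ij}$ and $a_{ij}^{-1}$, where $j\in\N_i$.

\begin{lemma}\label{lem:adm}
Let $\psi$ satisfy {\rm(A)}, and consider a solution of \eqref{CS} on $[0,T)$ with $X\le R$. On every connected set, the rates $w_{ij}=a_{ij}\psi(|x_j-x_i|)$ are $K$-admissible with
\[
\rho_{\{i,j\}}=\phi(|x_i-x_j|),\qquad K=\max\big\{K_0,\ V(0)\Lip(\phi;[0,R])\big\}.
\]
\end{lemma}

\begin{proof}
We have $w_{ij}\rho_{\{i,j\}}=a_{ij}$, which gives (R1). The bound $V(t)\le V(0)$ gives (R2). If $i$ and $j$ are joined by a chain whose longest link has length $r$, then $|x_i-x_j|\le Nr\le2^Nr$. Thus $\phi(|x_i-x_j|)\le C_\phi^N\phi(r)$, which gives (R3).
\end{proof}

Suppose that a solution breaks down at $T^*<\infty$. Consider the undirected graph formed by the links $\{i,j\}$ with $x_i(T^*)=x_j(T^*)$. Its connected components with at least two agents are the \emph{collision clusters}. By Lemma \ref{lem:apriori} there is at least one.

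\begin{proposition}\label{prop:cluster}
Let $\psi$ be singular and satisfy {\rm(A)}. On any digraph and in any dimension, every collision cluster contains a fork.
\end{proposition}

\begin{proof}
Let $S$ be a collision cluster and suppose that $G[S]$ is fork-free. All agents of $S$ have the same limit position, so $X_S(t)\to0$ as $t\uparrow T^*$. A link with exactly one end in $S$ has a positive limit length, so its length is bounded below on $[0,T^*)$. Consequently the forces
\begin{equation}\label{outside}
f_i=\sum_{j\in\N_i\setminus S}a_{ij}\psi(|x_j-x_i|)(v_j-v_i),\qquad i\in S,
\end{equation}
are bounded. Lemma \ref{lem:adm} applies with $R=X(0)+T^*V(0)$. Proposition \ref{prop:lyap} for $H=G[S]$ then shows that $\int_{X_S(t)}^{X_S(0)}\psi$ remains bounded as $t\uparrow T^*$. This is impossible, because $\int_0^1\psi=\infty$.
\end{proof}

\begin{theorem}[Sharp criterion for collision-avoidance]\label{thm:main}
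Let $d\ge1$, and let $\psi$ be a singular weight satisfying {\rm(A)}, for instance $\psi(r)=r^{-\alpha}$ with $\alpha\ge1$. For any digraph $G$ and any positive coupling constants, the following are equivalent.
\begin{itemize}
\item[\rm(i)] For every non-collisional initial state, \eqref{CS} has a unique global solution, and $x_i(t)\ne x_j(t)$ for all links $\{i,j\}$ and all $t\ge0$.
\item[\rm(ii)] Every weakly connected induced subgraph of $G$ has at most one source.
\item[\rm(iii)] $G$ is fork-free.
\end{itemize}
\end{theorem}

\begin{proof}
Statements (ii) and (iii) are equivalent by Lemma \ref{lem:graph}. Under (iii), Proposition \ref{prop:cluster} excludes collision clusters, so $T^*=\infty$. If (iii) fails, Proposition \ref{prop:collide} provides a solution with $T^*<\infty$.
\end{proof}

\begin{remark}
(i). For $0<\alpha<1$, collisions occur on every digraph with at least one link (Proposition \ref{prop:collide}). Thus the global existence question is now decided for all power weights, all digraphs and all dimensions.

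(ii). For $d=1$ and equal coupling constants, the theorem with $\psi(r)=r^{-\alpha}$ is \cite[Theorem 3.2]{JKLS26}. For $d\ge2$ it contains the three cases of \cite[Theorem 3.1]{JKLS26}, as well as the networks in Remark \ref{rem:examples}(ii).
\end{remark}

By Proposition \ref{prop:cluster}, a breakdown requires the two ends of a fork to meet. For $d\ge2$ this is an exceptional event, provided that the ends do not respond to the interior.

\begin{theorem}[Almost sure collision-avoidance]\label{thm:generic}
Let $d\ge2$, let $\psi$ be singular and satisfy {\rm(A)}, and suppose that $G$ has no feedback fork. Then for Lebesgue-almost every initial state the solution is global, and $x_i(t)\ne x_j(t)$ for all $i\ne j$ and all $t\ge0$.
\end{theorem}

\begin{proof}
Order the strongly connected components $S_1,\dots,S_q$ so that arrows between different components go from lower to higher index. Put $Y_k=S_1\cup\dots\cup S_k$ and $Y_0=\emptyset$. The agents of $Y_k$ form a closed subsystem. Call an initial state of this subsystem \emph{good} if its solution is global and no two of its agents ever meet. The good states form a Borel set, since the same property on $[0,n]$ is an open condition. We show by induction on $k$ that almost every state is good. By Fubini's theorem, we may fix a good state of $Y_{k-1}$ and vary only the state of $S_k$.

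\step1 Every non-collisional choice gives a global solution. Otherwise, by Proposition \ref{prop:cluster}, the two ends of some fork in $Y_k$ have the same position at time $T^*$. Since the state of $Y_{k-1}$ is good, one of these ends lies in $S_k$. It influences an interior vertex of the fork, and no arrow goes from $S_k$ to $Y_{k-1}$, so this vertex also lies in $S_k$. The fork is then a feedback fork, which is excluded.

\step2 Meetings have measure zero. With the trajectories of $Y_{k-1}$ fixed, the state $z=(x_i,v_i)_{i\in S_k}\in\R^m$, where $m=2d|S_k|$, solves an ordinary differential equation that is locally Lipschitz in $(t,z)$. The set $\Omega$ of pairs $(t,z)$ reached from time zero is open in $[0,\infty)\times\R^m$. The map $\Pi:\Omega\to\R^m$ that returns the initial state is locally Lipschitz. Let $\Sigma$ be the set of $(t,z)$ at which an agent of $S_k$ has the same position as another agent of $Y_k$. It is a finite union of $C^1$ manifolds of dimension $m+1-d\le m-1$. Hence $\Pi(\Sigma\cap\Omega)$ is a null set in $\R^m$. The collisional initial states are also null, and all remaining choices are good.
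\end{proof}

\section{Large time behavior}\label{sec:5}

Estimate \eqref{lyap} bounds the size of a group from below when $\psi$ is not integrable at zero, and from above when $\psi$ is not integrable at infinity. In this section we use the upper bound, first on fork-free digraphs and then on a larger class. We assume $N\ge2$.

\subsection{Fork-free networks}

\begin{theorem}[Flocking and uniform separation]\label{thm:flock}
Let $G$ be connected and fork-free, and let $d\ge1$.
\begin{itemize}
\item[\rm(i)] If $\psi$ satisfies {\rm(A$_\infty$)}, in particular if $\psi(r)=1/r$, then every solution flocks exponentially.
\item[\rm(ii)] If $\psi(r)=r^{-\alpha}$ with $\alpha>1$, there is $c_0>0$, depending only on $G$, $(a_{ij})$ and $\alpha$, such that every solution with $V(0)\le c_0X(0)^{1-\alpha}$ flocks exponentially.
\item[\rm(iii)] In both cases, if $\psi$ is singular, then $\inf_{t\ge0}|x_i(t)-x_j(t)|>0$ for every link $\{i,j\}$.
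\end{itemize}
\end{theorem}

\begin{remark}
For $\psi(r)=r^{-\alpha}$, parts (i) and (ii) were proved in \cite[Theorem 3.4]{JKLS26}, with explicit constants, when all connected induced subgraphs are scrambling. For other digraphs, \cite[Theorem 3.3]{JKLS26} requires $V(0)$ to be small in terms of the \emph{shortest} initial link. No such restriction appears above. For uniform separation under all-to-all coupling, see \cite{YYC20}.
\end{remark}

\begin{proof}
The solutions are global by Theorem \ref{thm:main} and Lemma \ref{lem:apriori}.

(i). Since $\phi$ is globally Lipschitz, Lemma \ref{lem:adm} gives one constant $K$ for all times. By \eqref{lyap} with $H=G$ and $F=0$, the integral $\int_{X(0)}^{X(t)}\psi$ is bounded. As $\int_1^\infty\psi=\infty$, the function $X$ is bounded, and so is $\max_{i,j}|x_i-x_j|\le NX$. Exponential decay of $V$ follows from \eqref{decay}.

(ii). Let $\delta=\delta(G,K_0)$ and $c_0=2^{-\alpha-2}\delta/\alpha$. Consider the largest interval $[0,T)$ on which $X<2X(0)$. We have
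\[
V(0)\Lip\big(\phi;[0,2X(0)]\big)\le\alpha2^{\alpha-1}c_0\le1,
\]
so the rates are $K_0$-admissible on $[0,T)$. By \eqref{lyap},
\[
\int_{X(0)}^{X(t)}\psi\le\frac{2c_0}{\delta}X(0)^{1-\alpha}\le2^{-\alpha-1}X(0)^{1-\alpha}\le\frac12\int_{X(0)}^{2X(0)}\psi.
\]
Hence $X$ cannot reach $2X(0)$, so $T=\infty$ and \eqref{decay} applies.

(iii). Since $V$ is integrable, all differences $x_i-x_j$ converge as $t\to\infty$. It suffices to show that no link length tends to zero. Otherwise, let $S$ be a connected component, with at least two agents, of the graph of links whose lengths tend to zero. Then $X_S\to0$, while the links leaving $S$ have lengths bounded below on $[0,\infty)$. The forces \eqref{outside} are thus bounded by $CV$ and are integrable. As $X$ is bounded, Lemma \ref{lem:adm} and \eqref{lyap} apply to $G[S]$ with $T=\infty$. They show that $\int_{X_S(t)}^{X_S(0)}\psi$ is bounded, a contradiction.
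\end{proof}

\subsection{Networks without feedback forks}

For a regular weight, collisions are harmless. Agents that have already flocked can then be treated as a single leader.

\begin{theorem}[Unconditional flocking at any depth]\label{thm:flock2}
Let $\psi$ be regular and satisfy {\rm(A$_\infty$)}, for instance $\psi(r)=(1+r^2)^{-\beta}$ with $0\le\beta\le1/2$. If $G$ has a spanning tree and no feedback fork, then every solution of \eqref{CS} flocks exponentially, in any dimension.
\end{theorem}

\begin{remark}
(i). The theorem covers hierarchical leadership \cite{CD09}, undirected graphs and directed rings at once. On these networks it replaces the general condition $\beta<1/(2h)$ of \cite{DQ17} by $\beta\le1/2$.

(ii). The exponent is sharp on every digraph. Suppose that $I=\int_1^\infty\psi<\infty$, and start on a line from $x_i=i$ and $v_i=iM$. As long as the velocities remain ordered, all distances increase, and each velocity changes by at most $I\max_i\sum_ja_{ij}$. For large $M$ they therefore remain ordered and separated forever.
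\end{remark}

\begin{proof}
Let $S_k$ and $Y_k$ be as in the proof of Theorem \ref{thm:generic}. Each $G[S_k]$ is fork-free, because a fork inside $S_k$ would be a feedback fork. So $Y_1$ flocks exponentially by Theorem \ref{thm:flock}, or trivially if it is a single agent. Suppose that $Y=Y_{k-1}$ flocks exponentially, and let $S=S_k$. Since $G$ has a spanning tree, some arrow goes from $Y$ to $S$.

\step1 We contract $Y$ to one vertex. Fix $o\in Y$, and define a digraph $H$ on $S\cup\{o\}$ as follows. Inside $S$ it has the arrows of $G$. It has an arrow $o\to i$ exactly when $\N_i\cap Y\ne\emptyset$, and no arrow enters $o$. Then $H$ is connected.

We check that $H$ is fork-free. A fork of $H$ must contain $o$. As $o$ receives no arrow, it is an end, so the fork is $o,p_1,\dots,p_m$ with $p_1,\dots,p_m\in S$. Choose $s\in\N_{p_1}\cap Y$. No agent of $Y$ influences $p_2,\dots,p_m$, and no agent of $S$ influences $s$. Hence $s,p_1,\dots,p_m$ is a fork of $G$. Its end $p_m$ and its interior lie in $S$, so it is a feedback fork, which is excluded.

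\step2 We apply Proposition \ref{prop:lyap} to $H$. Keep the rates inside $S$, and for $i\in S$ set
\[
w_{io}=\sum_{j\in\N_i\cap Y}a_{ij}\psi(|x_j-x_i|),\qquad
f_i=\sum_{j\in\N_i\cap Y}a_{ij}\psi(|x_j-x_i|)(v_j-v_o),\qquad f_o=\dot v_o.
\]
The agents of $S\cup\{o\}$ then solve the system in Proposition \ref{prop:lyap}. Since $\psi$ is bounded and $Y$ flocks exponentially, $F(t)\le Ce^{-ct}$. For $j\in Y$,
\[
\big|\phi(|x_j-x_i|)-\phi(|x_o-x_i|)\big|\le\Lip(\phi)\,|x_j-x_o|\le C.
\]
Together with $\phi\ge\phi(0)>0$, this shows that the two values of $\phi$ are comparable uniformly in time. So (R1) holds with some constant, and (R2) and (R3) follow as in Lemma \ref{lem:adm}. By \eqref{lyap}, the link lengths of $H$ are bounded. By \eqref{decay}, its velocity diameter decays exponentially. Thus $Y_k$ flocks exponentially, and the induction is complete.
\end{proof}

\section{Conclusions and discussion}\label{sec:6}

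For weights $r^{-\alpha}$ with $\alpha\ge1$, collision-avoidance is decided by the network alone. Forks are the only obstruction, whatever the dimension and the coupling constants. The reason is that a connected fork-free group aligns at least as fast as its slowest link, up to a constant factor. The same fact gives flocking with the all-to-all exponents.

Three matters are not resolved here. First, the constant $\delta(H,K)$ comes from a compactness argument, so our separation distances and flocking rates are not explicit. Second, assumption (A) excludes borderline non-integrable singularities such as $1/(r\log(1/r))$. Third, Theorems \ref{thm:generic} and \ref{thm:flock2} say nothing about digraphs with feedback forks. Remark \ref{rem:trap} shows that uniform contraction can fail on such a digraph, so they require a different argument.

\appendix
\section{Construction of colliding solutions}\label{app}

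The first case below is \cite[Theorem 3.2(ii)]{JKLS26} for power weights and equal coupling constants. The second is the familiar two-particle mechanism (cf.\ \cite{Pes14}). We include a proof that covers general weights and couplings.

\begin{proposition}\label{prop:collide}
Let $d\ge1$ and let $\psi$ be singular. Suppose that $G$ contains a fork, or that $G$ has a link and $\int_0^1\psi<\infty$. Then $T^*<\infty$ for some non-collisional initial state.
\end{proposition}

\begin{proof}
Solutions on a line are also solutions in $\R^d$, so we take $d=1$. Let $p_0,\dots,p_m$ be the fork in the first case, and the link, with $m=1$, in the second. For $0<\e\le1/5$, place $p_k$ at $k\e/m$, and place the other agents at distinct points of $[2,\infty)$. Let $v_{p_0}(0)=1$ and $v_{p_m}(0)=-1$, and let all other initial velocities vanish.

Suppose that $T^*>2\e$. On $[0,2\e]$ all speeds are at most $1$, so the other agents stay at distance at least $1$ from every $p_k$. Their total force on $p_k$ is at most $b=2\psi(1)\max_i\sum_ja_{ij}$. Linked agents keep their order, so $z=x_{p_m}-x_{p_0}$ stays positive.

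In the first case, $p_0$ and $p_m$ are influenced only by agents outside the fork, so $\dot z\le-2+4b\e$. In the second case, put $a=a_{p_0p_1}+a_{p_1p_0}$. Then $\ddot z\le-a\psi(z)\dot z+2b$, and integration gives
\[
\dot z\le-2+a\int_0^\e\psi+4b\e.
\]
For small $\e$, both cases give $\dot z\le-1$ on $[0,2\e]$. Since $z(0)=\e$, we get $z(2\e)<0$, a contradiction.
\end{proof}

\end{document}
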